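# Sharp angular regularity in Strichartz estimates for the wave equation with inverse-square potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the $L^q_tL^r_x$ Strichartz estimate with angular regularity holds for the wave equation with an inverse-square potential. The result covers all $n\ge2$, $2\le q<\infty$, $2\le r\le\infty$, all potentials down to the critical Hardy constant, and all nondecreasing angular weights. It holds on every metric cone. In particular, we remove the $\varepsilon$-loss from the theorems of Sterbenz and of Miao, Zhang and Zheng, and we settle the three-dimensional $L^2_tL^\infty_x$ endpoint with the optimal logarithmic weight.

## 1. Introduction

Throughout, $n\ge2$, $d=n-1$, $2\le q<\infty$, $2\le r\le\infty$, and
$$A=\frac12-\frac1r,\qquad s=nA-\frac1q,\qquad \sigma=\frac2q-dA .$$
The classical admissibility condition is $\sigma\le0$. Let $u$ solve $\partial_t^2u-\Delta u+a|x|^{-2}u=0$ on $\mathbb R\times\mathbb R^n$ with data $(u_0,u_1)$, and let $|\Omega|=(-\Delta_{S^{n-1}})^{1/2}$. We study the estimate
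$$\|u\|_{L^q_tL^r_x}\lesssim\|\langle\Omega\rangle^bu_0\|_{\dot H^s}+\|\langle\Omega\rangle^bu_1\|_{\dot H^{s-1}}.\tag{1}$$

### Previous results

**With a potential.** Admissible estimates are due to Burq, Planchon, Stalker and Tahvildar-Zadeh [BPST]. Miao, Zhang and Zheng [MZZ, Theorem 1.1] proved (1) with $b=(1+\varepsilon)\sigma$ when
$$n\ge3,\qquad a>\frac1{(n-1)^2}-\frac{(n-2)^2}4,\qquad \frac{dA}2\le\frac1q<dA,\qquad (n,q)\ne(3,2).$$
For $(n,q)=(3,2)$ and $4<r<\infty$ they obtained $b=1-2/r$. They left $(n,q,r)=(3,2,\infty)$ open.

**Without a potential.** For $a=0$, $\sigma>0$ and $1/q<dA$, estimate (1) is known for $b>\sigma$ by Sterbenz [S] and Fang and Wang [FW2]; see also [JWY, CL]. Knapp's example forces $b\ge\sigma$. Sterbenz asked, after Theorem 1.5 of [S], whether the $\varepsilon$ can be removed. Cho, Guo and Lee [CGL] proved related endpoint Sobolev bounds for Euclidean extension operators and deduced weighted Strichartz estimates.

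For $(n,q,r)=(3,2,\infty)$ and $a=0$, Machihara, Nakamura, Nakanishi and Ozawa [MNNO] proved an $L^2_tL^\infty_{|x|}L^p_\omega$ estimate with constant $O(\sqrt p)$. This gives (1) for $b>0$. With $b=0$ and $r=\infty$, the free estimate fails for $(n,q)=(3,2)$ [KM], for $(n,q)=(2,4)$ [FW1], and for $q=2$, $n\ge4$ [GLNY].

**On cones.** Admissible estimates were proved on flat two-dimensional cones in [BFM]. Zhang and Zheng [ZZ] proved them on general cones for $n\ge3$, $r<\infty$ and subcritical potentials, and identified condition (ii) below in that setting. Some non-admissible estimates with angular loss are in [GZZ].

### The result

Let $Y$ be a closed connected Riemannian manifold of dimension $d$. Let $X=(0,\infty)_\rho\times Y$ be the metric cone over $Y$, with measure $\rho^d\,d\rho\,dy$. Let $V\in C^\infty(Y;\mathbb R)$ satisfy
$$P^2:=-\Delta_Y+V+\tfrac{(n-2)^2}4\ge0 .$$
Write $0\le\nu_0\le\nu_1\le\cdots$ for the eigenvalues of $P$, and $e_j$ for real orthonormal eigenfunctions. The critical case $\nu_0=0$ is allowed. Let $H$ be the Friedrichs extension of $-\Delta_X+\rho^{-2}V$.

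**Theorem.** *Let $w:[0,\infty)\to[1,\infty)$ be nondecreasing. The estimate*
$$\|u\|_{L^q(\mathbb R;L^r(X))}\lesssim\|w(P)H^{s/2}u_0\|_{L^2}+\|w(P)H^{(s-1)/2}u_1\|_{L^2}\tag{2}$$
*holds for solutions of $\partial_t^2u+Hu=0$ if and only if the following three conditions hold.*

*(i) $1/q<dA$.*

*(ii) $\nu_0>nA-1$ if $r<\infty$, and $\nu_0\ge(n-2)/2$ if $r=\infty$.*

*(iii) With $N$ running over $1,2,4,\dots$,*
$$\begin{cases}\sup_N N^\sigma/w(N)<\infty&\text{if } r<\infty,\\[2pt] \sum_N N^{2\sigma}/w(N)^2<\infty&\text{if } r=\infty,\ q>2,\\[2pt] \sum_N 1/w(N)^2<\infty&\text{if } r=\infty,\ q=2.\end{cases}$$

The Euclidean problem is the case $Y=S^{n-1}$, $V=a$, where $\nu_0=\sqrt{(n-2)^2/4+a}$.

**Corollary.** *Let $a\ge-(n-2)^2/4$ and $b\ge0$, and assume (i) and (ii). Then (1), with the usual Sobolev norms, holds if and only if*
$$b\ge\sigma\ \ (r<\infty),\qquad b>\sigma\ \ (r=\infty,\ q>2),\qquad b>0\ \ (r=\infty,\ q=2).$$
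*For $n\ge3$, $a\ge0$ and $(q,r)=(2,\infty)$, estimate (1) holds with $\log^b(2+|\Omega|)$ in place of $\langle\Omega\rangle^b$ if and only if $b>1/2$.*

The hypotheses of [MZZ] imply (i) and (ii), since there $nA-1\le1/d<\nu_0$. The new points are these.

1. The critical regularity $b=\sigma$ is attained at every pair with $\sigma>0$ and $r<\infty$ allowed by (i) and (ii). For $a=0$ this answers Sterbenz's question. For $(n,q)=(3,2)$ it lowers the loss in [MZZ] from $1-2/r$ to the optimal $2/r$.
2. The range of potentials is optimal and includes the critical Hardy constant.
3. The exact weight condition is found for $r=\infty$, including the endpoint left open in [MZZ].
4. The results hold on every cone, with angle-dependent potentials.

We claim no novelty for the admissible cases cited above, or for free cases that can be deduced from [CGL] or [MNNO].

The pointwise dispersive estimate can fail on a cone [JZ2]. We avoid it by expanding $J_\nu$ in Bessel functions of integer order and factoring the propagator through a larger operator. The $TT^*$ kernel of that operator involves only short-time waves on $Y$. Combining Bessel integrals with waves on $Y$ goes back to Cheeger and Taylor [CT]; see also [JZ1].

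## 2. Preliminaries

We write $\|\cdot\|_{q,r}$ for the $L^q_tL^r(X)$ norm and $X_R=\{R\le\rho<2R\}$. The numbers $R,M,N$ are powers of two unless stated otherwise, with $N\ge1$. The exponent $K$ may be taken arbitrarily large.

### Reduction

Let $g(\lambda)=\sum_jg_j(\lambda)e_j$ be a finite sum with $g_j\in C_c^\infty(0,\infty)$, and let $\|g\|$ be its norm in $L^2(d\lambda\,dy)$. For a family of functions $m_\nu(x)$ put
$$T[m]g(t,\rho,\cdot)=\rho^{-(d-1)/2}\int_0^\infty e^{it\lambda}m_P(\lambda\rho)g(\lambda)\lambda^{1/2}\,d\lambda,\qquad T=T[J].$$
The Hankel transforms of orders $\nu_j$ diagonalize $H$ [CT]. That is, $g\mapsto Tg(0)$ extends to a unitary map onto $L^2(X)$ which intertwines $\lambda$ and $\sqrt H$. Splitting $u$ into half-waves shows that (2) is equivalent to
$$\|Tg\|_{q,r}\lesssim\|\lambda^sw(P)g\|.\tag{3}$$
The rescaling $g\mapsto M^{-(d+2)/2}g(\cdot/M)$ replaces $T[m]g(t,\rho)$ by $T[m]g(Mt,M\rho)$. It multiplies both sides of (3) by $M^{s-n/2}$.

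We say that $g$ has *unit frequency* if it is supported in $1/2\le\lambda\le2$, and *angular frequency at most $N$* if $g=1_{[0,N]}(P)g$.

### Standard facts on $Y$

**(Y1)** The local Weyl law [H, §17.5] gives $\sum_{\nu_j\le N}e_j(y)^2\sim N^d$, uniformly in $y$, for large $N$. If $F=1_{[0,N]}(P)F$, the Sobolev interpolation inequalities give
$$\|F\|_r\lesssim N^{dA}\|F\|_2,\qquad\|\nabla F\|_\infty\lesssim N^{1+d/2}\|F\|_2.$$

**(Y2)** For a smooth inhomogeneous dyadic partition of unity $(\psi_N)$ and $2\le r<\infty$, one has $\|F\|_r^2\lesssim\sum_N\|\psi_N(P)F\|_r^2$ [SS].

**(Y3)** By the maximum principle, $e^{-tP^2}$ is uniformly bounded on $L^\infty(Y)$ for $0<t\le2$.

**(Y4)** (Hadamard parametrix [H, §§17.4–17.5].) There is $\delta_0\in(0,1)$ such that, for $|\theta|<\delta_0$ and $\delta=\operatorname{dist}(y,y')>0$,
$$\cos(\theta P)(y,y')=\sum_{j=0}^{j_0}\alpha_j(y,y')\,|\theta|\,\chi_+^{\,j-(d+1)/2}(\theta^2-\delta^2)+\mathcal R(\theta,y,y'),$$
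with $\alpha_j$ and $\mathcal R$ bounded. Here $\chi_+^\mu(z)=z_+^\mu/\Gamma(\mu+1)$, continued analytically in $\mu$.

### Bessel functions

All classical identities used below are in [W]. The bound $|J_\nu(x)|\le(x/2)^\nu/\Gamma(\nu+1)$ and the identity $xJ_\nu'=\nu J_\nu-xJ_{\nu+1}$ give, for fixed $\nu_*\ge0$,
$$|J_\nu(x)|+|xJ'_\nu(x)|\lesssim x^{\nu_*}\langle\nu\rangle^{-K}\qquad(0<x\le4,\ \nu\ge\nu_*).\tag{4}$$

The function $\mathcal J_\nu=\sqrt x\,J_\nu$ satisfies $\mathcal J_\nu''+\mathcal J_\nu=\gamma x^{-2}\mathcal J_\nu$, where $\gamma=\nu^2-1/4$. Uniformly for $\nu\ge0$ and $x\ge2\nu+1$,
$$\mathcal J_\nu^2+\mathcal J_\nu'^{\,2}\sim1,\qquad \mathcal J_\nu(x)=\sqrt{2/\pi}\,\cos\Big(x-\frac{\pi\nu}2-\frac\pi4\Big)+O\Big(\frac{1+\nu^2}x\Big).\tag{5}$$
Indeed, $|\gamma|x^{-2}\le1/4$ in this range. The energy $\mathcal J_\nu'^{\,2}+(1-\gamma x^{-2})\mathcal J_\nu^2$ tends to $2/\pi$ and has derivative $2\gamma x^{-3}\mathcal J_\nu^2$. Gronwall's inequality gives the first statement, and variation of constants from infinity gives the second.

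**Lemma 1.** *Let $g$ have unit frequency.*

*(a) Let $B_0\le B_1$. Suppose that $|m_\nu|\lesssim B_0\langle\nu\rangle^{-K}$ and $|xm'_\nu|\lesssim B_1\langle\nu\rangle^{-K}$ on $[R/2,4R]$, for the eigenvalues $\nu$ occurring in $g$. Then*
$$\|1_{X_R}T[m]g\|_{q,r}\lesssim R^{1-nA}B_0^{1-1/q}B_1^{1/q}\|g\|.$$

*(b) If $g$ has angular frequency at most $N$ and $R\ge6N$, then*
$$\|1_{X_R}Tg\|_{q,r}\lesssim N^{dA}R^{1/q-dA}\|g\|.$$

*Proof.* Let $v(t,\rho)=\int e^{it\lambda}m(\lambda\rho)\phi(\lambda)\,d\lambda$ for $\rho\in[R,2R]$, where $\phi$ is supported in $[1/2,2]$, $|m|\le B_0$ and $|xm'|\le B_1$. Cauchy–Schwarz gives $|v|\lesssim B_0\|\phi\|_2$. Also
$$\sup_\rho|v|^2\le R^{-1}\int_R^{2R}|v|^2\,d\rho+2\int_R^{2R}|v||\partial_\rho v|\,d\rho,$$
so Plancherel in $t$ gives $\|v\|^2_{L^2_tL^\infty_\rho}\lesssim B_0B_1\|\phi\|_2^2$. Hence
$$\|v\|_{L^q_tL^\infty_\rho}\lesssim B_0^{1-1/q}B_1^{1/q}\|\phi\|_2.\tag{6}$$
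Part (a) follows by summing over the modes, since $\sum_j\langle\nu_j\rangle^{-K}\|e_j\|_\infty<\infty$ and $n/r-(d-1)/2=1-nA$.

For (b), take $m=\mathcal J_\nu$ with $\nu\le N$. By (5) and (6), $\|v\|_{L^q_tL^\infty_\rho}\lesssim R^{1/q}\|\phi\|_2$. The same bound holds in $L^q_tL^2(d\rho)$, by Plancherel for $q=2$ and unitarity of the Hankel transform for $q=\infty$. By Hölder it holds in $L^q_tL^r(d\rho)$. Finally $Tg=\rho^{-d/2}\sum_jv_je_j$, so (Y1) and Minkowski's inequality give (b). ∎

## 3. Reduction to short times on $Y$

Fix an even $\chi\in C_c^\infty(-3,3)$, real and equal to $1$ on $[-2\pi/3,2\pi/3]$. Put $c(z)=\frac1{2\pi}\int\chi(\theta)e^{-iz\theta}d\theta$, an even Schwartz function.

**Lemma 2.** *For $\nu\ge0$ and $x\ge1/2$,*
$$J_\nu(x)=\sum_{k\in\mathbb Z}c(\nu-k)J_k(x)+E_\nu(x),\qquad|E_\nu(x)|+|E'_\nu(x)|\lesssim(x+\nu)^{-K}.$$

*Proof.* Let $\phi(\theta)=x\sin\theta-\nu\theta$. Since $e^{ix\sin\theta}=\sum_kJ_k(x)e^{ik\theta}$, the sum equals $\pi^{-1}\operatorname{Re}\int_0^\pi\chi e^{i\phi}d\theta$. Schläfli's formula says that $J_\nu(x)=\pi^{-1}\operatorname{Re}\int_{\mathcal C} e^{i\phi}d\theta$, where $\mathcal C$ runs from $0$ to $\pi$ and then to $\pi-i\infty$. Setting $\chi=0$ on the vertical ray, we get
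$$E_\nu(x)=\pi^{-1}\operatorname{Re}\int_{\mathcal C}(1-\chi)e^{i\phi}\,d\theta .$$

On $[2\pi/3,\pi]$ we have $|\phi'|\ge x/2+\nu$. At $\theta=\pi-iv$ we have $|\phi'|=x\cosh v+\nu$ and $|e^{i\phi}|\le1$. On both pieces, $\sin\theta$, $\cos\theta$ and all derivatives of $\phi$ are $O(|\phi'|)$.

Integrate by parts $K+2$ times along $\mathcal C$. No boundary term arises at $\pi$, because the integrand is holomorphic there. For both $E_\nu$ and $E'_\nu$ the resulting integrand is $O(|\phi'|^{-K-1})$, and its integral is $O((x+\nu)^{-K})$. ∎

Next we choose a positive even Schwartz function $\kappa$ with
$$\kappa\ge|c|,\qquad\kappa(z)=\int\eta(\theta)e^{iz\theta}\,d\theta,\qquad\eta\in C_c^\infty(-\delta_0,\delta_0)\text{ even}.$$
To construct it, take an even Schwartz function $\kappa_0\ge0$ with $\kappa_0\ge1$ on $[-1,1]$ and $\hat\kappa_0\in C_c^\infty(-\delta_0,\delta_0)$. Convolve it with the rapidly decreasing function $e^{-z^2}+\sup_{|z'-z|\le1}|c(z')|$.

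Since $c^2/\kappa\le|c|$,
$$\sum_k\big\|(c/\sqrt\kappa)(P-k)\,g\big\|^2\lesssim\|g\|^2.\tag{7}$$

For $\Phi$ on $[0,\infty)$ with compact support in $[0,\delta_0^2)$, write
$$\Lambda\Phi=\int_{\mathbb R}\Phi(\theta^2)\cos(\theta P)\,d\theta.$$
If $F$ is continuous, even and $2\pi$-periodic with Fourier coefficients $a_k$, the formula for $\kappa$ gives
$$\sum_ka_k\,\kappa(P-k)=\Lambda\Phi,\qquad\Phi(\zeta)=\eta(\sqrt\zeta)F(\sqrt\zeta).\tag{8}$$
Note that $\eta(\sqrt\zeta)$ is smooth on $[0,\infty)$, because $\eta$ is even.

**Lemma 3.** *(a) If $\Phi$ is smooth, $L\ge1$, and $|\Phi^{(l)}|\le BL^l$ for $0\le l\le d$, then $\|\Lambda\Phi\|_{L^1\to L^\infty}\lesssim BL^{(d-1)/2}$.*

*(b) If $d=2$ and $\Phi$ is absolutely continuous, then*
$$\|\Lambda\Phi\|_{L^1\to L^\infty}\lesssim\|\Phi\|_\infty+\sup_{\zeta_0\ge0}\int_{\zeta_0}^\infty\frac{|\Phi'(\zeta)|}{\sqrt{\zeta-\zeta_0}}\,d\zeta.$$

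*Proof.* Let $\Phi$ be smooth. Insert (Y4) and substitute $\zeta=\theta^2$. Off the diagonal, the kernel of $\Lambda\Phi$ is
$$\sum_j\alpha_j\,D^{(d-1)/2-j}\Phi(\delta^2)+O(\|\Phi\|_\infty),\qquad D^\mu\Phi(\zeta_0):=\langle\chi_+^{-\mu-1},\Phi(\zeta_0+\cdot)\rangle .$$
If $\mu<0$, then $|D^\mu\Phi|\lesssim\|\Phi\|_\infty$. For integers $l\ge0$ we have $|D^l\Phi|=|\Phi^{(l)}|$ and
$$|D^{l+1/2}\Phi(\zeta_0)|=\pi^{-1/2}\Big|\int_0^\infty\Phi^{(l+1)}(\zeta_0+\zeta)\,\zeta^{-1/2}d\zeta\Big|.$$
Split this integral at $\zeta=1/L$ and integrate by parts once on $\zeta>1/L$. The result is $O(BL^{l+1/2})$, which proves (a).

The same formulas prove (b) for smooth $\Phi$. In general, replace $\Phi$ by $\int\Phi(\cdot+\varepsilon v)\phi(v)\,dv$, with $\phi\in C_c^\infty(0,1)$ a probability density. This does not increase the right side of (b), and the operators converge on $L^2$ as $\varepsilon\to0$. ∎

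We apply (8) together with Neumann's addition formula
$$\sum_kJ_k(\lambda\rho)J_k(\lambda\rho')e^{ik\theta}=J_0\big(\lambda\sqrt{Z(\theta^2)}\big),\qquad Z(\zeta)=\rho^2+\rho'^2-2\rho\rho'\cos\sqrt\zeta.\tag{9}$$
On $[0,1]$ we have $0<Z'\le\rho\rho'$, and $|Z^{(l)}|\lesssim\rho\rho'$ for $l\ge1$.

## 4. Estimates at unit frequency

**Proposition 4.** *Let $g$ have unit frequency, and assume (i).*

*(a) If $\sigma\le0$ and $(n,q,r)\ne(3,2,\infty)$, then $\|1_{\rho\ge1}Tg\|_{q,r}\lesssim\|g\|$.*

*(b) If $\sigma>0$ and $R\ge1$, then $\|1_{X_R}Tg\|_{q,r}\lesssim R^{\sigma/2}\|g\|$.*

*Proof.* Lemmas 1(a) and 2 give $\|1_{X_R}T[E]g\|_{q,r}\lesssim R^{-K}\|g\|$ for $R\ge1$. It remains to treat $T-T[E]$.

Fix a real $\tilde\beta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$. For $G=(G_k)\in\ell^2(\mathbb Z;L^2(d\lambda\,dy))$ define
$$U(t)G=1_{\rho\ge1}\,\rho^{-(d-1)/2}\sum_k\int_0^\infty e^{it\lambda}J_k(\lambda\rho)\,\kappa(P-k)^{1/2}G_k(\lambda)\,\tilde\beta(\lambda)\lambda^{1/2}d\lambda .$$
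On $\rho\ge1$ we have $(T-T[E])g=U(t)G$ with $G_k=(c/\sqrt\kappa)(P-k)g$. By (7) it suffices to estimate $U$.

*Energy bound.* On a mode $e_j$, use unitarity of each Hankel transform, Cauchy–Schwarz in $k$, and $\sum_k\kappa(\nu_j-k)\lesssim1$. Summing the squares over $j$ gives $\|U(t)G\|_{L^2(X)}\lesssim\|G\|$.

*Kernel bound.* Put $\tau=t-t'$ and let $\rho,\rho'\ge1$. By (8) and (9), the kernel of $U(t)U(t')^*$ at $(\rho,\rho')$, as an operator on $Y$, is $(\rho\rho')^{-(d-1)/2}\Lambda\Phi$. Here
$$\Phi(\zeta)=\eta(\sqrt\zeta)\,W(Z(\zeta)),\qquad W(z)=\int_0^\infty e^{i\tau\lambda}J_0(\lambda\sqrt z)\,\tilde\beta(\lambda)^2\lambda\,d\lambda .$$
We have $\partial_z^lJ_0(\lambda\sqrt z)=(-\lambda^2/2)^l(\lambda\sqrt z)^{-l}J_l(\lambda\sqrt z)$. The function $x^{-l}J_l(x)$ is smooth, and for $x\ge1$ it is a sum of $e^{\pm ix}$ times symbols of order $-l-1/2$. Integration by parts in $\lambda$ therefore gives
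$$|W^{(l)}(z)|\lesssim\langle\sqrt z\rangle^{-l-1/2}\big\langle|\tau|-\sqrt z\big\rangle^{-K}.$$
As $K$ is arbitrary, we may replace $\langle\sqrt z\rangle$ here by $\langle\tau\rangle$.

Put $Q=\langle\tau/(\rho+\rho')\rangle$. Since $\sqrt Z\le\rho+\rho'$, we have $\langle|\tau|-\sqrt Z\rangle\gtrsim Q$. By the chain rule, Lemma 3(a) applies with
$$B\lesssim\langle\tau\rangle^{-1/2}Q^{-K},\qquad L=1+\rho\rho'/\langle\tau\rangle.$$
Moreover $L/(\rho\rho')\lesssim Q/\langle\tau\rangle$, because $2\rho\rho'\ge\rho+\rho'$. Thus the scalar kernel satisfies
$$|U(t)U(t')^*(\rho,y;\rho',y')|\lesssim\langle\tau\rangle^{-d/2}\Big\langle\frac{\tau}{\rho+\rho'}\Big\rangle^{-K}.\tag{10}$$

By Keel and Tao [KT, Theorem 1.2], the energy bound and the $L^1\to L^\infty$ decay $\langle\tau\rangle^{-d/2}$ imply $\|UG\|_{q,r}\lesssim\|G\|$ whenever $2/q\le dA$ and $(d,q,r)\ne(2,2,\infty)$. This proves (a).

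For (b), note that $A>0$ by (i). Interpolating (10) with the energy bound gives
$$\|1_{X_R}U(t)U(t')^*1_{X_R}\|_{L^{r'}\to L^r}\lesssim\langle\tau\rangle^{-dA}\langle\tau/R\rangle^{-K}.$$
For $\sigma>0$ the right side has $L^{q/2}_\tau$ norm $O(R^\sigma)$. Young's inequality and the $TT^*$ argument give (b). ∎

## 5. Sufficiency

Assume (i)–(iii). Take $\beta\in C_c^\infty(1/2,2)$ with $\sum_M\beta(\lambda/M)=1$, and set $g_M=\beta(\lambda/M)g$.

We use the following summation principle. Suppose $\|1_{X_R}T[m]g\|_{q,r}\le C_R\|g\|$ at unit frequency. Then for general $g$,
$$\Big\|\sum_M1_{X_{R/M}}T[m]g_M\Big\|_{q,r}\le\Big(\sum_M\|1_{X_{R/M}}T[m]g_M\|_{q,r}^2\Big)^{1/2}\lesssim C_R\|\lambda^sg\|.\tag{11}$$
The first step holds because the sets $X_{R/M}$ are disjoint and $q,r\ge2$. The second is scaling. The principle also applies within any fixed set of angular modes. Summing the functions on the left over $R$ recovers $T[m]g$.

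### The inner region

Put $T[m]^{\rm in}g=\sum_M1_{\rho<1/M}T[m]g_M$ and $T[m]^{\rm out}=T[m]-T[m]^{\rm in}$. We claim that
$$\|T^{\rm in}g\|_{q,r}\lesssim\|\lambda^sg\|.\tag{12}$$
By (4) and Lemma 1(a), we may take $C_R\lesssim R^{\nu_0+1-nA}$ for $R<1$. This is summable unless $r=\infty$ and $\nu_0=(d-1)/2$.

In that remaining case, the same argument handles the modes with $\nu_j>\nu_0$. On each of the finitely many modes with $\nu_j=\nu_0$, write $J_{\nu_0}(x)=c_0x^{\nu_0}+m(x)$, where $|m|+|xm'|\lesssim x^{\nu_0+2}$ for $x\le4$. The term $m$ has $C_R\lesssim R^2$. The leading term contributes
$$c_0e_j(y)\sum_{M<1/\rho}\beta(D_t/M)h(t),\qquad h(t)=\int e^{it\lambda}\lambda^{d/2}g_j(\lambda)\,d\lambda .$$
Uniformly in $\rho$, this is bounded by a multiple of the Hardy–Littlewood maximal function $\mathcal Mh(t)$. The one-dimensional Sobolev inequality gives
$$\|\mathcal Mh\|_q\lesssim\|\lambda^{1/2-1/q+d/2}g_j\|_2=\|\lambda^sg_j\|_2.$$
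This proves (12).

Combining (12) with Proposition 4(a) and scaling, we obtain
$$\|Tg_M\|_{q,r}\lesssim M^s\|g_M\|\qquad\text{if }\sigma\le0,\ (n,q,r)\ne(3,2,\infty).\tag{13}$$

### Case 1: $\sigma>0$

Let $g$ have angular frequency at most $N$. Proposition 4(b), Lemma 1(b) and (i) give
$$\sum_{R\ge1}C_R\lesssim\sum_{1\le R<8N^2}R^{\sigma/2}+\sum_{R\ge8N^2}N^{dA}R^{1/q-dA}\lesssim N^\sigma .$$
Both series are geometric, which is why no $\varepsilon$ is lost. By (11) and (12),
$$\|Tg\|_{q,r}\lesssim N^\sigma\|\lambda^sg\|.$$

Now let $g$ be arbitrary. If $r<\infty$, then (Y2) and Minkowski's inequality give $\|Tg\|_{q,r}\lesssim\|\lambda^s\langle P\rangle^\sigma g\|$. By (iii) and monotonicity, $\langle\nu\rangle^\sigma\lesssim w(\nu)$, so (3) follows.

If $r=\infty$, split $g$ according to $P\le1$ and $N<P\le2N$. The triangle inequality and Cauchy–Schwarz give (3), with constant a multiple of $(1+\sum_NN^{2\sigma}w(N)^{-2})^{1/2}$.

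### Case 2: $\sigma\le0$ and $r<\infty$

We have $Tg_M=\beta(D_t/M)Tg$. The Littlewood–Paley inequality in the time variable holds in $L^q_tL^r_x$ for $1<q,r<\infty$, by vector-valued Calderón–Zygmund theory [BCP]. With Minkowski's inequality and (13), it gives
$$\|Tg\|_{q,r}^2\lesssim\sum_M\|Tg_M\|_{q,r}^2\lesssim\|\lambda^sg\|^2.$$

### Case 3: $\sigma<0$, $r=\infty$ and $q>2$

Estimate (13) holds for exponents $q_0<q<q_1$ close to $q$, with $s_i=n/2-1/q_i$. So the map $(g_M)\mapsto\sum_MTg_M$ is bounded from the weighted sequence space $\ell^1_{s_i}(L^2)$ to $L^{q_i}_tL^\infty_x$. Real interpolation [BL, Chapter 5] gives
$$\|Tg\|_{q,\infty}\lesssim\Big(\sum_MM^{sq}\|g_M\|^q\Big)^{1/q}\lesssim\|\lambda^sg\|.$$

### Case 4: the remaining pairs

Here $r=\infty$, and either $(n,q)=(2,4)$, or $q=2$ and $n\ge3$. In each case (iii) reads $\sum_Nw(N)^{-2}<\infty$. It suffices to prove
$$\|Tg\|_{q,\infty}\lesssim\sqrt{\log N}\,\|\lambda^sg\|\quad\text{for angular frequency at most }N,\ N\ge2.\tag{14}$$
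To see this, split $g$ at the angular frequencies $N_k=2^{2^k}$. Then (14) and Cauchy–Schwarz give (3) provided $\sum_k2^kw(N_k)^{-2}<\infty$. Since $w$ is monotone, this is equivalent to (iii) by Cauchy's condensation test.

Suppose $n\ne3$. In $\sum_MTg_M$, the terms with $M\rho<1$ are controlled by (12). The terms with $M\rho\ge8N^2$ are controlled by (11) and Lemma 1(b), with total constant $O(N^\sigma)=O(1)$. For each $\rho$, only $O(\log N)$ values of $M$ remain. Their sum is at most
$$C\sqrt{\log N}\,\Big(\sum_M\|Tg_M(t)\|_\infty^2\Big)^{1/2}.$$
Now (13) gives (14). The case $n=3$ is proved in the next section.

## 6. The endpoint $(n,q,r)=(3,2,\infty)$

We prove (14) with $d=2$ and $s=1$. The idea of bounding a cosine $TT^*$ kernel by a maximal function comes from [MNNO].

### Removing harmless terms

Let $m_\nu=\sum_{k\ne0}c(\nu-k)J_k$ and $S=T[m]$. Then
$$T=S+T^{\rm in}-S^{\rm in}+T[J-m]^{\rm out}.$$
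For $x\le4$, (4) gives $|m_\nu|+|xm_\nu'|\lesssim x\langle\nu\rangle^{-K}$. So Lemma 1(a) gives $C_R\lesssim R^{1/2}$ for $S$ when $R<1$.

For $R\ge1$ we have $J_\nu-m_\nu=E_\nu+c(\nu)J_0$. Lemma 1(a) applies with $B_0=R^{-1/2}$ and $B_1=R^{1/2}$, and gives $C_R\lesssim R^{-1/2}$. By (11) and (12), it remains to estimate $S$.

Define
$$\mathcal UG=\rho^{-1/2}e^{-P^2/N^2}\sum_{k\ne0}\int_{\mathbb R}e^{it\lambda}J_k(|\lambda|\rho)\,\kappa(P-k)^{1/2}G_k(\lambda)\,|\lambda|^{-1/2}d\lambda .$$
Then $Sg=\mathcal UG$ with $G_k=1_{\lambda>0}\,\lambda\,e^{P^2/N^2}(c/\sqrt\kappa)(P-k)g$. Since $g$ has angular frequency at most $N$, (7) gives $\|G\|\lesssim\|\lambda g\|$.

With $\tau=t-t'$, the kernel $\mathcal K$ of $\mathcal U\mathcal U^*$ is the kernel on $Y$ of
$$\frac2{\sqrt{\rho\rho'}}\,e^{-2P^2/N^2}\sum_{k\ne0}a_k\kappa(P-k),\qquad a_k=\int_0^\infty\cos(\tau\lambda)J_k(\lambda\rho)J_k(\lambda\rho')\frac{d\lambda}\lambda .$$

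### First kernel bound

Since $\int_0^\infty J_k^2\,dx/x=1/(2|k|)$, we have $|a_k|\le1/(2|k|)$. Therefore $|\sum_{k\ne0}a_k\kappa(\nu-k)|\lesssim\langle\nu\rangle^{-1}$. By (Y1),
$$|\mathcal K|\lesssim\frac1{\sqrt{\rho\rho'}}\,\sup_y\sum_j\frac{e^{-2\nu_j^2/N^2}e_j(y)^2}{\langle\nu_j\rangle}\lesssim\frac N{\sqrt{\rho\rho'}}.\tag{15}$$

### Second kernel bound

Let $\tau\ne0$. The Laplace transform of $J_0$ gives, for $\operatorname{Re}p>0$ and $z>0$,
$$\int_0^\infty e^{-p\lambda}\big(J_0(\lambda\sqrt z)-J_0(\lambda)\big)\frac{d\lambda}\lambda=\log\frac{p+\sqrt{p^2+1}}{p+\sqrt{p^2+z}} .$$
Without the exponential, the integral converges absolutely with bound $O(1+|\log z|)$. So we may let $p\to i\tau$ and take real parts. Up to a term independent of $z$, the result is
$$W(z)=\begin{cases}-\log\big(|\tau|+\sqrt{\tau^2-z}\big),&0\le z\le\tau^2,\\[2pt] -\tfrac12\log z,&z\ge\tau^2.\end{cases}$$
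Let $F(\theta)$ be $W(Z(\theta^2))$ minus its mean over the circle. By (9) and Fubini's theorem, the Fourier coefficients of $F$ are $a_k$ for $k\ne0$.

The function $W$ is locally absolutely continuous, and
$$|W'(z)|\le\frac{1_{z<\tau^2}}{2|\tau|\sqrt{\tau^2-z}}+\frac{1_{z>\tau^2}}{2z}.$$
Put $z_\pm=(\rho\pm\rho')^2$, $\bar\rho=\max(\rho,\rho')$ and
$$B=\sup_{z_-\le z_0\le z_+}\int_{z_0}^{z_+}\frac{|W'(z)|}{\sqrt{z-z_0}}\,dz .$$
In this integral, the first term of the bound on $|W'|$ contributes at most $\pi/(2|\tau|)$, and only when $z_0<\tau^2$. The second contributes at most $\frac\pi2\max(z_0,\tau^2)^{-1/2}$. If $|\tau|\ge4\bar\rho$, then $|W'|\lesssim\tau^{-2}$ on $[z_-,z_+]$. Altogether,
$$B\lesssim\min\Big(\frac1{|\tau|+|\rho-\rho'|},\ \frac{\bar\rho}{\tau^2}\Big).\tag{16}$$

Since $z_+-z_-=4\rho\rho'$,
$$\|F\|_\infty\le\int_{z_-}^{z_+}|W'|\,dz\le2\sqrt{\rho\rho'}\,B.$$
Since $0<Z'\le\rho\rho'$ on $[0,1]$, the substitution $z=Z(\zeta)$ gives
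$$\int_{\zeta_0}^1\frac{|W'(Z(\zeta))|\,Z'(\zeta)}{\sqrt{\zeta-\zeta_0}}\,d\zeta\le\sqrt{\rho\rho'}\,B .$$
By (8), Lemma 3(b) and (Y3), we conclude that $|\mathcal K|\lesssim B$.

### Conclusion

We always have $|\mathcal K|\lesssim N/\bar\rho$. This follows from (15) if $\min(\rho,\rho')\ge\bar\rho/2$, and from (16) otherwise. Put
$$\ell(\tau)=\min(N,|\tau|^{-1},|\tau|^{-2}),\qquad\ell_\rho(\tau)=\rho^{-1}\ell(\tau/\rho).$$
Together with (16), this gives
$$|\mathcal K|\lesssim\ell_{\bar\rho}(\tau)\le\ell_\rho(\tau)+\ell_{\rho'}(\tau).$$
The function $\ell$ is even and nonincreasing in $|\tau|$, and $\|\ell\|_1\lesssim\log N$. Hence $\ell_\rho*\phi\lesssim(\log N)\,\mathcal M\phi$ for $\phi\ge0$, uniformly in $\rho$.

For $f\in C_c^\infty(\mathbb R\times X)$ and $\phi(t)=\|f(t)\|_{L^1(X)}$, we obtain
$$\|\mathcal U^*f\|^2\lesssim\log N\int\phi\,\mathcal M\phi\,dt\lesssim\log N\,\|f\|^2_{L^2_tL^1_x}.$$
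By duality this proves (14), and completes the proof of sufficiency. ∎

## 7. Necessity

Assume (3). Fix $y_0\in Y$ and $0\le\varphi\in C_c^\infty(1,2)$ with $\int\varphi=1$. Write $\check\varphi(t)=\int e^{it\lambda}\varphi(\lambda)\,d\lambda$. The solutions below are continuous on $\mathbb R\times X$, so their $L^\infty(X)$ norms dominate their point values.

### Condition (ii)

Take $g=\varphi e_0$. As $\rho\to0$, the function $\rho^{(d-1)/2-\nu_0}Tg$ converges uniformly to a nonzero multiple of
$$e_0(y)\int e^{it\lambda}\lambda^{\nu_0+1/2}\varphi(\lambda)\,d\lambda.$$
The integral is nonzero for small $|t|$. Hence $\rho^{\nu_0-(d-1)/2}\in L^r((0,1),\rho^dd\rho)$, which is (ii).

### Condition (i) and the Knapp bound

For large $N$ put $\Psi_N(y)=\sum_{\nu_j\le N}e_j(y_0)e_j(y)$. By (Y1), $\|\Psi_N\|_2\sim N^{d/2}$, and $\Psi_N\gtrsim N^d$ where $\operatorname{dist}(y,y_0)\le\varepsilon/N$, for a small fixed $\varepsilon$. Set
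$$g^N=\varphi(\lambda)\,e^{-i\pi P/2-i\pi/4}\Psi_N,\qquad\text{so that}\qquad\|\lambda^sw(P)g^N\|\lesssim w(N)N^{d/2}.$$
For $t\ge0$ and $\rho\ge3N$, (5) and (Y1) give
$$\sqrt{2\pi}\,\rho^{d/2}\,Tg^N=\check\varphi(t-\rho)\Psi_N(y)+O(N^{d+2}/\rho).$$
The incoming term, which carries the factor $\check\varphi(t+\rho)$, is included in the error. So for a large fixed $C_0$,
$$\operatorname{Re}Tg^N\gtrsim t^{-d/2}N^d\quad\text{when}\quad t\ge C_0N^2,\ \ |\rho-t|\le\varepsilon,\ \ \operatorname{dist}(y,y_0)\le\varepsilon/N.\tag{17}$$
Hence $\|Tg^N(t)\|_r\gtrsim t^{-dA}N^{d/2+dA}$ for $t\ge C_0N^2$. Finiteness of the $L^q_t$ norm forces (i). Integrating over $[C_0N^2,2C_0N^2]$ gives $N^\sigma\lesssim w(N)$, which is (iii) for $r<\infty$.

### Condition (iii) for $r=\infty$, $q>2$

We superpose these waves along one light ray, in the spirit of the counterexample in [KM]. Let $f^N$ be $g^N$ rescaled by $M=C_0N^2$. By (17) and scaling,
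$$\operatorname{Re}Tf^N(t,t,y_0)\gtrsim1\quad(1\le t\le2),\qquad\|\lambda^sw(P)f^N\|\lesssim N^{-\sigma}w(N).$$
The $f^N$ have disjoint supports in $\lambda$. Apply (3) to a finite sum $\sum_Nb_Nf^N$ with $b_N\ge0$. This gives
$$\sum_Nb_N\lesssim\Big(\sum_Nb_N^2N^{-2\sigma}w(N)^2\Big)^{1/2}.$$
By duality, $\sum_NN^{2\sigma}w(N)^{-2}<\infty$.

### Condition (iii) for $r=\infty$, $q=2$

We test along a random path, an idea from [M] and [GLNY]. Here $s=d/2$. Fix a real nonzero $\psi\in C_c^\infty(1,2)$. Regard
$$h_{j,\lambda}(\rho)=\psi(\rho)\mathcal J_{\nu_j}(\lambda\rho)$$
as a function on $\mathbb R/2\pi\mathbb Z$, identified with $[0,2\pi)$.

For any measurable path $\xi:[0,1]\to[0,2\pi)$, estimate (3) bounds the functional
$$g\mapsto\int_0^1\psi(\xi_t)\,\xi_t^{d/2}\,Tg(t,\xi_t,y_0)\,dt$$
by $C\|\lambda^{d/2}w(P)g\|$. By duality, uniformly in the path,
$$\sum_j\frac{e_j(y_0)^2}{w(\nu_j)^2}\int_0^\infty\Big|\int_0^1e^{it\lambda}h_{j,\lambda}(\xi_t)\,dt\Big|^2\lambda^{-d}\,d\lambda\lesssim1.\tag{18}$$

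Let $\xi_t$ be a standard Cauchy process modulo $2\pi$, started at an independent uniformly distributed point. For integers $k,k'$,
$$\mathbb E\,e^{i(k\xi_t-k'\xi_{t'})}=\delta_{kk'}e^{-|k||t-t'|}.$$
With $h=h_{j,\lambda}$, the squared modulus in (18) therefore has expectation $\sum_k|\hat h(k)|^2I(k,\lambda)$, where
$$I(k,\lambda)=\mathbb E\Big|\int_0^1e^{it\lambda+ik\xi_t}dt\Big|^2=\frac{2|k|}{k^2+\lambda^2}+O(\lambda^{-2}).$$
Thus $I\ge0$ always, and $I\gtrsim1/\lambda$ when $\lambda$ is large and $\lambda/2\le|k|\le2\lambda$.

Let $\varepsilon$ be small, $\lambda\ge1/\varepsilon$ and $\nu_j\le\varepsilon\lambda$. By (5) and the differential equation for $\mathcal J_\nu$,
$$\|h\|_2^2+\lambda^{-2}\|h'\|_2^2\sim1,\qquad\|h+\lambda^{-2}h''\|_2\lesssim\varepsilon.$$
Equivalently,
$$\sum_k(1+k^2/\lambda^2)|\hat h(k)|^2\sim1,\qquad\sum_k(1-k^2/\lambda^2)^2|\hat h(k)|^2\lesssim\varepsilon^2.$$
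Outside $\lambda/2\le|k|\le2\lambda$, the first weight is at most a constant times the second. So for small fixed $\varepsilon$,
$$\sum_{\lambda/2\le|k|\le2\lambda}|\hat h(k)|^2\gtrsim1.$$

Take expectations in (18), keep only the terms with $\nu_j\le\varepsilon\lambda$, and use (Y1) and the monotonicity of $w$. We obtain $\int_1^\infty w(\lambda)^{-2}\,d\lambda/\lambda<\infty$, which is (iii). The Theorem is proved. ∎

## 8. Proof of the Corollary

Put $\mu_0=(n-2)/2$. Conditions (i) and (ii) imply
$$0<s<nA\le1+\min(\mu_0,\nu_0).$$
Also $\langle P\rangle$ and $\langle\Omega\rangle$ are comparable on each space of spherical harmonics, uniformly in the degree. So it suffices to prove
$$\|H^{\gamma/2}f\|_2\sim\|f\|_{\dot H^\gamma}\qquad\text{for }|\gamma|<1+\min(\mu_0,\nu_0),\tag{19}$$
and to apply the Theorem with $w(\nu)=(1+\nu)^b$ or $w(\nu)=\log^b(e+\nu)$. We use the conjugation argument of [PST, BPST], which also works when $\nu_0=0$.

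On harmonics of degree $k$, put $\mu=k+\mu_0$ and $\nu=\sqrt{\mu^2+a}$. Let $\mathcal H_\nu$ be the unitary involution of $L^2(0,\infty)$ with kernel $\mathcal J_\nu(\lambda\rho)$. Then (19) says that $\mathcal H_\nu\mathcal H_\mu$ and its inverse are bounded on $L^2(\lambda^{2\gamma}d\lambda)$, uniformly in $k$.

Under the Mellin transform $\tilde f(z)=\int_0^\infty f(\lambda)\lambda^{z-1/2}d\lambda$, the operator $\mathcal H_\nu\mathcal H_\mu$ is multiplication by $\Gamma_\nu(z)/\Gamma_\mu(z)$, where
$$\Gamma_\nu(z)=\Gamma\Big(\frac{\nu+1+z}2\Big)\Big/\Gamma\Big(\frac{\nu+1-z}2\Big).$$
In the strip $|\operatorname{Re}z|\le|\gamma|$, the functions $\Gamma_\nu$ and $\Gamma_\mu$ have no zeros or poles. Stirling's formula gives $|\Gamma_\nu(z)|\sim(1+\nu+|z|)^{\operatorname{Re}z}$ there, uniformly in $k$, and likewise for $\mu$. Since $1+\nu\sim1+\mu$, the multiplier and its reciprocal are uniformly bounded in the strip. Shifting the contour to $\operatorname{Re}z=\gamma$ and applying Plancherel's theorem proves (19). ∎

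## References

- [BCP] A. Benedek, A. P. Calderón, R. Panzone, *Convolution operators on Banach space valued functions*, Proc. Nat. Acad. Sci. USA 48 (1962).
- [BL] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.
- [BFM] M. Blair, G. A. Ford, J. Marzuola, *Strichartz estimates for the wave equation on flat cones*, arXiv:1105.5410.
- [BPST] N. Burq, F. Planchon, J. Stalker, A. S. Tahvildar-Zadeh, *Strichartz estimates for the wave and Schrödinger equations with the inverse-square potential*, J. Funct. Anal. 203 (2003).
- [CT] J. Cheeger, M. Taylor, *On the diffraction of waves by conical singularities I*, Comm. Pure Appl. Math. 35 (1982).
- [CGL] Y. Cho, Z. Guo, S. Lee, *A Sobolev estimate for the adjoint restriction operator*, arXiv:1307.3298.
- [CL] Y. Cho, S. Lee, *Strichartz estimates in spherical coordinates*, arXiv:1202.3543.
- [FW1] D. Fang, C. Wang, *Some remarks on Strichartz estimates for homogeneous wave equation*, arXiv:math/0502505.
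- [FW2] D. Fang, C. Wang, *Weighted Strichartz estimates with angular regularity and their applications*, arXiv:0802.0058.
- [GZZ] X. Gao, J. Zhang, J. Zheng, *Restriction estimates in a conical singular space: wave equation*, arXiv:2007.05161.
- [GLNY] Z. Guo, J. Li, K. Nakanishi, L. Yan, *On the boundary Strichartz estimates for wave and Schrödinger equations*, arXiv:1805.01180.
- [H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.
- [JZ1] Q. Jia, J. Zhang, *Pointwise dispersive estimates for Schrödinger and wave equations in a conical singular space*, arXiv:2411.16029.
- [JZ2] Q. Jia, J. Zhang, *The effect of geometric focusing on dispersive estimates for Schrödinger and wave equations*, arXiv:2606.09280.
- [JWY] J.-C. Jiang, C. Wang, X. Yu, *Generalized and weighted Strichartz estimates*, arXiv:1008.5397.
- [KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).
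- [KM] S. Klainerman, M. Machedon, *Space-time estimates for null forms and the local existence theorem*, Comm. Pure Appl. Math. 46 (1993).
- [MNNO] S. Machihara, M. Nakamura, K. Nakanishi, T. Ozawa, *Endpoint Strichartz estimates and global solutions for the nonlinear Dirac equation*, J. Funct. Anal. 219 (2005).
- [MZZ] C. Miao, J. Zhang, J. Zheng, *Strichartz estimates for wave equation with inverse square potential*, arXiv:1312.1745.
- [M] S. Montgomery-Smith, *Time decay for the bounded mean oscillation of solutions of the Schrödinger and wave equations*, Duke Math. J. 91 (1998).
- [PST] F. Planchon, J. Stalker, A. S. Tahvildar-Zadeh, *$L^p$ estimates for the wave equation with the inverse-square potential*, Discrete Contin. Dyn. Syst. 9 (2003).
- [SS] A. Seeger, C. Sogge, *On the boundedness of functions of (pseudo-)differential operators on compact manifolds*, Duke Math. J. 59 (1989).
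- [S] J. Sterbenz, *Angular regularity and Strichartz estimates for the wave equation*, with an appendix by I. Rodnianski, arXiv:math/0402192.
- [W] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge, 1944.
- [ZZ] J. Zhang, J. Zheng, *Strichartz estimates and wave equation in a conic singular space*, arXiv:1804.02390.
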